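\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{definition}
\newtheorem*{thmq}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting holomorphic Banach bundles]
{An elementary proof of the splitting theorem for holomorphic Banach bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold with $H^{1}(X,\cO)=0$. J.~Kim showed
that a holomorphic Banach bundle over $X$ that is a compact perturbation of a
trivial bundle is the direct sum of a trivial bundle and a bundle of finite
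rank. We give a short proof, which uses only the additive Cousin problem and
basic functional analysis.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the decomposition of holomorphic vector bundles of
infinite rank. The model in finite rank is Grothendieck's theorem \cite{Gr}
that over the Riemann sphere all holomorphic vector bundles are sums of line
bundles. Its first extension to infinite rank concerns Banach bundles of
\emph{compact type}, those that admit transition functions with values of the
form $\id+\text{compact}$.

\begin{thmq}[Gohberg \cite{G}]
Over the Riemann sphere, a holomorphic Banach bundle of compact type is the
direct sum of a trivial bundle and finitely many line bundles.
\end{thmq}

Leiterer \cite{Li} studied bundles of compact type over general compact
manifolds, and proved a finiteness theorem for their cohomology when the fiber
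has the compact approximation property. Lempert \cite{Le} removed this
restriction and introduced the following notion. A holomorphic Banach bundle
$E\to X$ is a \emph{compact perturbation} of the trivial bundle $X\times B_0$
if, over the members of some open cover of $X$, there are holomorphic
homomorphisms $\tilde\varphi_i$ from $E$ to $X\times B_0$ such that on each
fiber the $\tilde\varphi_i$ are Fredholm and the differences
$\tilde\varphi_i-\tilde\varphi_j$ are compact. The result we prove is due to
Kim.

\begin{thm}[Kim {\cite[Theorem 1.1]{K}}]\label{main}
Suppose that $X$ is a compact complex manifold, that $H^{1}(X,\cO)=0$, and that
the holomorphic Banach bundle $E\to X$ is a compact perturbation of a trivial
bundle. Then $E$ is the direct sum of a trivial Banach bundle and a bundle of
finite rank.
\end{thm}

No assumption is made on the fiber. The hypothesis on $H^1(X,\cO)$ cannot be
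dropped, by the example in \cite[Section 4]{Le}, which goes back to an idea of
V\^aj\^aitu.

The only earlier proof we know is the one in \cite{K}. It combines Lempert's
finiteness theorem with a topological Dolbeault isomorphism, a Hodge
decomposition for Banach valued forms, and a blow-up argument that relies on
theorems of Kodaira and Grauert. Lempert's theorem in turn uses the Range--Siu
solution operators and Michael's selection theorem. None of these tools is
needed below. Apart from Cauchy's formula and its usual consequences, all we
take from complex analysis is that $H^1(W,\cO)=0$ for a polydisc $W$.

The plan is to construct global fiberwise Fredholm homomorphisms
\[
X\times B\xrightarrow{\ \Psi\ }E\xrightarrow{\ \Phi\ }X\times B .
\]
If $X$ is connected, their composition is a constant Fredholm operator, and the
splitting follows at once. To obtain $\Psi$ and $\Phi$ we must solve Cousin
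problems in $E$ and $E^*$, linearly in the data. The main idea is to regard all
bounded cocycles of $E$ together as a single operator valued cocycle. Modulo
compact operators this cocycle takes values in a fixed Banach space, so there
it is a coboundary.

Several ingredients are borrowed. Producing a compact operator by restriction
to a smaller cover is the method of Cartan and Serre \cite{CS}. It is applied
to Banach bundles in \cite{Le}, where Lemma 2.5 and Proposition 4.1 are
counterparts of Step 1 in Section \ref{sec:cocycles} and of our Lemma
\ref{compact}(a). Working modulo compact operators is a familiar device in the
theory of holomorphic Fredholm families, for which see \cite{ZKKP}. Lemma
\ref{cousin} is known for Stein manifolds \cite{B} and for compact ones
\cite{Li}; we include a direct proof.

\section{Basic Notions}

For Banach spaces $Y$ and $B$, we write $\cL(Y,B)$ for the bounded operators
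and $\cK(Y,B)$ for the compact ones. Sections and homomorphisms of bundles are
holomorphic. A homomorphism is called compact or Fredholm if it is so on every
fiber. The bundle $\Hom(Y,E)$ has fibers $\cL(Y,E_x)$, and $E^*$ is the dual
bundle of $E$. Recall that, by uniform boundedness and Cauchy's formula, a map
$u$ into $Y$ is holomorphic if $\lambda u$ is holomorphic for all
$\lambda\in Y^*$, and a map $k$ into $\cL(Y,B)$ is holomorphic if $k(\cdot)y$
is holomorphic for all $y\in Y$.

A \emph{cocycle} on an open cover $\{U_i\}$ is a family of sections $f_{ij}$
over $U_i\cap U_j$ with $f_{ij}+f_{jk}=f_{ik}$. It is a \emph{coboundary} if it
equals $\delta u=(u_j-u_i)$ for some sections $u_i$ over $U_i$.

We shall use two standard facts about compactness.

\begin{lem}\label{compact}
(a) Let $N$ be a compact Hausdorff space and $k:N\to\cK(Y,B)$ norm continuous.
Then $y\mapsto k(\cdot)y$ is a compact operator $Y\to C(N,B)$, and the set
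$\{k(x)y: x\in N,\ \norm{y}\le1\}$ is relatively compact in $B$.

(b) Let $S\subset Y$ be compact, and let $\xi$ be a linear form on $Y^*$ with
$|\xi(\lambda)|\le c\sup_S|\lambda|$ for all $\lambda\in Y^*$. Then there is a
unique $y\in Y$ such that $\xi(\lambda)=\lambda(y)$ for all $\lambda\in Y^*$.
\end{lem}

\begin{proof}
(a) Partitions of unity approximate $k$ uniformly by finite sums
$\sum\chi_a k(x_a)$, for which the first claim is clear. The second follows
because evaluation $N\times C(N,B)\to B$ is continuous.

(b) By the Hahn--Banach and Riesz theorems, $\xi(\lambda)=\int_S\lambda\,d\mu$
for some complex measure $\mu$ on $S$. Take $y=\int_S s\,d\mu(s)$.
\end{proof}

The next lemma reduces Theorem \ref{main} to bundles of compact type.

\begin{lem}\label{type}
Let $X$ be connected and $E$ a compact perturbation of $X\times B_0$. Then $E$
has local trivializations $\varphi_i:E|W_i\to W_i\times B$, with the $W_i$
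covering $X$, whose differences are compact. Here $B$ is either
$B_0\oplus\C^m$ or the quotient of $B_0$ by a finite dimensional subspace.
\end{lem}

\begin{proof}
The index of $\tilde\varphi_i(x)$ is independent of $i$ and locally constant in
$x$, so it is a constant $m$. If $m\ge0$, let $J:B_0\to B=B_0\oplus\C^m$ be the
inclusion. If $m<0$, then $\dim B_0\ge -m$, and we let $J:B_0\to B$ be the
quotient by a subspace of dimension $-m$. In both cases $J\tilde\varphi_i$ has
index $0$. Hence at any given point it becomes invertible when a suitable
finite rank operator is added. Extend that operator as a constant in a local
trivialization of $E$. The sum is then an isomorphism near the point, and the
isomorphisms so obtained have compact differences.
\end{proof}

\section{The Cousin Problem with Values in a Banach Space}

In this section we pass from scalar cocycles to vector valued ones. The result
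will be applied both to polydiscs and to $X$ itself.

\begin{lem}\label{cousin}
Let $M$ be a complex manifold with $H^1(M,\cO)=0$, let $M'\Subset M$ be open,
and let $Y$ be a Banach space. If $f$ is a $Y$-valued cocycle on a finite open
cover $\{U_j\}$ of $M$, then its restriction to $\{U_j\cap M'\}$ is a
coboundary.
\end{lem}

\begin{proof}
First we select solutions of the scalar problem linearly. Take a partition of
unity $\{\chi_j\}$ subordinate to $\{U_j\}$ and a smooth volume form on $M$.
Let $P$ be the orthogonal projection of $L^2(M')$ onto its holomorphic
elements. The first cohomology of any cover injects into $H^1(M,\cO)$, so each
scalar cocycle $g$ is $\delta v$ for some $v\in\prod\cO(U_j)$. Put
\[
\sigma(g)_j=v_j-P\Big(\sum_k\chi_kv_k\Big)\in\cO(U_j\cap M').
\]
The right side vanishes when the $v_j$ are restrictions of one holomorphic
function on $M$. Thus $\sigma(g)$ depends only on $g$, and it does so linearly.
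Clearly $\delta\sigma(g)=g$ over $M'$.

Fix $x\in U_j\cap M'$. The value $\sigma(g)_j(x)$ is continuous in $v$. By the
open mapping theorem for Fr\'echet spaces, it is therefore continuous in $g$.
In other words, there are compact sets $N_{kl}\subset U_k\cap U_l$ and a
constant $c$ with $|\sigma(g)_j(x)|\le c\max_{k,l}\sup_{N_{kl}}|g_{kl}|$.
Taking $g=\lambda f$ and $S=\bigcup f_{kl}(N_{kl})$, we get
\[
|\sigma(\lambda f)_j(x)|\le c\sup_S|\lambda|,\qquad\lambda\in Y^*.
\]
By Lemma \ref{compact}(b) there is $u_j(x)\in Y$ with
$\lambda u_j(x)=\sigma(\lambda f)_j(x)$ for all $\lambda$. The maps $u_j$ are
weakly holomorphic, hence holomorphic, and $\delta u=f$ over $M'$.
\end{proof}

\section{Cocycles Modulo Compact Operators}\label{sec:cocycles}

In this section $X$ is compact, $H^1(X,\cO)=0$, and $E$ has local
trivializations with fiber $B$ and with compact differences. Choose finitely
many triples of concentric coordinate polydiscs $U_i\Subset V_i\Subset W_i$
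such that the $U_i$ cover $X$ and one of these trivializations, $\varphi_i$, is
defined over $W_i$. We view $\varphi_i(x)$ as an operator $E_x\to B$, and write
$\psi_i=\varphi_i^{-1}$. Let $Z$ be the Banach space of $E$-valued cocycles $f$
on $\{U_i\}$ with
\[
\norm{f}=\max_{i,j}\sup_{U_i\cap U_j}\norm{\varphi_if_{ij}}<\infty .
\]
We show that those Cousin problems in $Z$ which can be solved at all are solved
by one linear formula.

\begin{prop}\label{solve}
There are sections $h_i$ of $\Hom(Z,E)$ over $U_i$ such that
$f_{ij}=h_jf-h_if$ whenever $f\in Z$ is a coboundary.
\end{prop}

\begin{proof}
The evaluation maps
\[
F_{ij}(x):Z\ni f\mapsto f_{ij}(x)\in E_x,\qquad x\in U_i\cap U_j,
\]
form a $\Hom(Z,E)$-valued cocycle $F$ on $\{U_i\}$. In Steps 1 and 2 we change
$F$ by coboundaries, so that it extends to $\{V_i\}$ and has compact values.

\smallskip
\emph{Step 1: extension.} Over $W_i$ the bundle $\Hom(Z,E)$ is trivial, with
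fiber $\cL(Z,B)$. Apply Lemma \ref{cousin} with $M=W_i$, $M'=V_i$, and the
cover $\{U_j\cap W_i\}_j$. It gives sections $w^i_j$ of $\Hom(Z,E)$ over
$U_j\cap V_i$ with $F_{jk}=w^i_k-w^i_j$. Consequently the differences
$w^i_j-w^l_j$, for varying $j$, agree on overlaps and define a section $G_{il}$
over $V_i\cap V_l$. These form a cocycle $G$ on $\{V_i\}$. Over $U_i\cap U_l$
we have $G_{il}=w^i_l-w^l_l=F_{il}+w^i_i-w^l_l$. Thus, with $w_i=w^i_i$,
\[
F=G+\delta w\quad\text{on }\{U_i\}.
\]

\smallskip
\emph{Step 2: reduction modulo compact operators.} Consider the Banach space
$Q=\cL(Z,B)/\cK(Z,B)$. For a local section $s$ of $\Hom(Z,E)$, let $[s]$ be the
class of $\varphi_is$ in $Q$. Since $\varphi_i-\varphi_l$ is compact, this
class does not depend on $i$. So $[G]$ is a $Q$-valued cocycle, and Lemma
\ref{cousin} with $M=M'=X$ gives holomorphic maps $q_i:V_i\to Q$ with
$[G]=\delta q$.

Expand $q_i$ in its power series on the polydisc $V_i$, and lift each
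coefficient to an element of $\cL(Z,B)$ of at most twice the norm. The lifted
series still converges absolutely and locally uniformly on $V_i$. Composing its
sum with $\psi_i$ we obtain a section $t_i$ of $\Hom(Z,E)$ over $V_i$ with
$[t_i]=q_i$. The cocycle $K=G-\delta t$ on $\{V_i\}$ satisfies $[K]=0$, so its
values are compact operators. With $u=w+t$,
\begin{equation}\label{key}
F=K+\delta u\quad\text{on }\{U_i\}.
\end{equation}

\smallskip
\emph{Step 3: Riesz theory.} Define $\kappa:Z\to Z$ by
$(\kappa f)_{ij}(x)=K_{ij}(x)f$ for $x\in U_i\cap U_j$. Lemma \ref{compact}(a),
applied to $\varphi_iK_{ij}$ on $\overline{U}_i\cap\overline{U}_j$, shows that
$\kappa$ is compact. Hence $Z_0=(\id-\kappa)Z$ is closed and of finite
codimension, and there is a bounded operator $R:Z_0\to Z$ with
$(\id-\kappa)R=\id_{Z_0}$. Now \eqref{key} says that $f-\kappa f=\delta(uf)$
for all $f\in Z$. Therefore
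\[
f=\delta(uRf),\qquad f\in Z_0 .
\]
In particular $Z_0$ consists of coboundaries. Write
$Z=Z_0\oplus Z_1\oplus Z_2$, with $Z_1,Z_2$ finite dimensional and
$Z_0\oplus Z_1$ the space of all coboundaries in $Z$. Define $h_i$ to be $u_iR$
on $Z_0$ and zero on $Z_2$. For each $f$ in a basis of $Z_1$, let $(h_if)_i$ be
any cochain with coboundary $f$, and extend linearly. These $h_i$ have the
required property.
\end{proof}

\section{Proof of the Splitting Theorem}

Theorem \ref{main} will follow from two propositions.

\begin{prop}\label{global}
In the setting of Section \ref{sec:cocycles}, there are Fredholm homomorphisms
$\Psi:X\times B\to E$ and $\Phi:E\to X\times B$.
\end{prop}

\begin{prop}\label{split}
Let $X$ be compact and connected, and let $\Psi:X\times B\to E$ and
$\Phi:E\to X\times B$ be Fredholm homomorphisms. Then $E$ is the direct sum of
a finite rank subbundle and a subbundle isomorphic to $X\times A$, where
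$A\subset B$ is closed and of finite codimension.
\end{prop}

We dispose of the second one first.

\begin{proof}[Proof of Proposition \ref{split}]
The holomorphic map $\Phi\Psi:X\to\cL(B,B)$ is constant by the maximum
principle, and its value $T$ is a Fredholm operator. Let $A$ be a closed
complement of $\Ker T$, and choose a Fredholm operator $L:B\to A$ with
$LT|A=\id_A$. Then $\Pi=\Psi L\Phi$ is an idempotent endomorphism of $E$.

Its range and kernel are complementary holomorphic subbundles. Indeed, in a
trivialization near $p\in X$, the operator
$\Pi(x)\Pi(p)+(\id-\Pi(x))(\id-\Pi(p))$ is holomorphic in $x$, is invertible
for $x$ near $p$, and conjugates $\Pi(p)$ to $\Pi(x)$. The range is isomorphic
to $X\times A$ by means of $\Psi$, with inverse $L\Phi$. The kernel equals
$\Ker L\Phi$, which has finite rank because $L\Phi$ is Fredholm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
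Define $D:B\to Z$ by $(Db)_{ij}=\psi_jb-\psi_ib$. The homomorphisms
$\psi_j-\psi_i=\psi_i(\varphi_i-\varphi_j)\psi_j$ are compact and are defined
over $W_i\cap W_j$. So $D$ is compact by Lemma \ref{compact}(a). Each $Db$ is a
coboundary, and hence Proposition \ref{solve} gives $\psi_j-\psi_i=h_jD-h_iD$.
Therefore the formula
\[
\Psi=\psi_i-h_iD\quad\text{over }U_i
\]
defines a global homomorphism. It is Fredholm, since $\psi_i$ is invertible and
$h_iD$ is compact.

We obtain $\Phi$ by duality. The adjoints $\psi_i^*:E^*_x\to B^*$ trivialize
$E^*$, have inverses $\varphi_i^*$, and have compact differences by Schauder's
theorem. So the construction above applies to $E^*$. Marking the resulting
objects with primes, we get a Fredholm homomorphism
\[
\Psi'=\varphi_i^*-h_i'D':X\times B^*\to E^*,\qquad
(D'\lambda)_{ij}=\lambda\circ(\varphi_j-\varphi_i).
\]
It remains to see that $\Psi'$ is an adjoint. By Lemma \ref{compact}(a), the
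vectors
\[
(\varphi_j(x)-\varphi_i(x))\psi_i(x)b,\qquad x\in U_i\cap U_j,\quad\norm{b}\le1,
\]
for all $i,j$, lie in a compact set $S\subset B$. The definition of the norm in
$Z'$ then gives $\norm{D'\lambda}\le\sup_S|\lambda|$. Thus for $x\in U_i$ and
$e\in E_x$, Lemma \ref{compact}(b) applies to the linear form
$\lambda\mapsto(h_i'(x)D'\lambda)(e)$. Since also
$(\varphi_i^*(x)\lambda)(e)=\lambda(\varphi_i(x)e)$, there is a unique vector
$\Phi(x)e\in B$ with
\[
\lambda(\Phi(x)e)=(\Psi'(x)\lambda)(e),\qquad\lambda\in B^*.
\]
This identity shows that $\Phi(x):E_x\to B$ is linear and bounded, with adjoint
$\Psi'(x)$. Hence $\Phi(x)$ is Fredholm. It also shows that
$\lambda(\Phi\psi_ib)$ is holomorphic for all $\lambda\in B^*$ and $b\in B$, so
$\Phi$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For connected $X$, combine Lemma \ref{type} with Propositions \ref{global} and
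\ref{split}.

In general, let $E$ be a compact perturbation of $X\times B_0$, and split it
over each of the finitely many components of $X$. The fiber of a trivial
summand may be replaced by any closed subspace of finite codimension, the
complement being added to the finite rank summand. By the description of $B$ in
Lemma \ref{type}, we can thus identify each of these fibers with a closed
subspace of finite codimension in $B_0$. Replacing them all by their
intersection gives one trivial summand over $X$.
\end{proof}

\end{document}
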